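\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Classification of multi-cofactor systems on Riemannian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all Newton systems of dimension $n\geq3$ that have three independent cofactor representations and are geodesically equivalent to a Riemannian potential system. Equivalently, we find all such classes of bi-cofactor systems that contain more than one pencil of potential systems. The classification holds near generic points, with no assumption on the curvature or on the eigenvalues of the $J$-tensors. In Euclidean space it gives exactly four families of potentials. It follows that the class of a Benenti system carries only one Benenti web, unless the curvature is constant and the potential lies in an explicit $(n+1)$-dimensional space.
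\end{abstract}

\section{Introduction}

Cofactor systems are Newton systems whose force need not be conservative but which have an energy-like integral. They were introduced in Euclidean space \cite{RML,Lu} and then studied on Riemannian spaces \cite{CS,Be}. A system with two cofactor representations is called bi-cofactor. Marciniak and B\l aszak \cite{MB} used reciprocal transformations to describe the class of systems geodesically equivalent to a bi-cofactor system. They showed that the class contains at least two potential systems of Benenti type, and related the two separation curves. This leaves open how many potential systems and separation webs a class contains. Two representations always generate a pencil of potential systems, so the question is when a third representation exists.

For $n=2$ this is the classical problem of quadratic superintegrability (see \cite{KKPM}). For $n\geq3$, later work describes the $J$-tensors of a metric with no force \cite{KM,FM}, the separation webs of spaces of constant curvature \cite{RM,BKM}, and superintegrable systems with many-parameter potentials \cite{KSV}. We know of no classification that assumes only a third representation.

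In this paper we give such a classification in the Riemannian case, for every $n\geq3$. On spheres and hyperbolic spaces we show that the potential is a sum of terms attached to the common eigenspaces of the $J$-tensors, with just two exceptions: a Kepler term and a ring-shaped term (Theorem \ref{main}). We then reduce arbitrary Riemannian metrics to this case (Theorem \ref{general}), list the Euclidean systems (Theorem \ref{flat}) and settle the question about separation webs (Corollary \ref{web}). The individual potentials are largely familiar; for the Euclidean ones with $n=3$ see \cite{MSVW,Ev}. What is new is that there are no others. We describe forces by homogeneous bivectors, as in Albouy's projective dynamics \cite{Al}. The main step is to read the cofactor conditions as equations with constant coefficients and to locate the support of a solution by a leading-term argument of the kind used for $D$-modules. We end with a non-potential example, and with an example showing that the list is incomplete in indefinite signature. We do not classify the indefinite case.

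\section{Multi-cofactor systems}

Let $Q$ be an $n$-dimensional manifold with metric $g$, and put $G=g^{-1}$. We study systems
\[
\ddot q^{\,i}+\Gamma^i_{jk}\dot q^j\dot q^k=F^i(q).
\]
A self-adjoint $(1,1)$-tensor $J$ is a \emph{$J$-tensor} if $\nabla_kJ_{ij}=\alpha_ig_{jk}+\alpha_jg_{ik}$ for some $1$-form $\alpha$. A nonsingular $J$-tensor gives a \emph{cofactor representation} if $F=-(\operatorname{cof}J)^{-1}\nabla V$ for some $V$, where $\operatorname{cof}J=(\det J)J^{-1}$.

We use the following facts from \cite{Be} and \cite[Section 2]{MB}. The systems geodesically equivalent to $(G,F)$ are
\begin{equation}\label{rec}
G_1=\sigma_1J_1G,\qquad F_1=\sigma_1^2F,\qquad dt_1=dt/\sigma_1,\qquad\sigma_1=\det J_1,
\end{equation}
where $J_1$ is a nonsingular $J$-tensor. The map $J\mapsto JJ_1^{-1}$ identifies the $J$-tensors of the two metrics and the cofactor representations of the two systems. In particular, (\ref{rec}) is potential exactly when $J_1$ gives a cofactor representation of $F$.

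\begin{definition}
Let $\CC$ be the linear span of the $J$-tensors that give cofactor representations of $F$. The system is \emph{multi-cofactor} if $\dim\CC\geq3$.
\end{definition}

By (\ref{rec}) we may assume that $F=-\nabla V$, so that $I\in\CC$. We assume that the metric of this potential system is positive definite and that $n\geq3$. Everything is smooth and local. Our statements hold near generic points, that is, near each point of an open dense set.

A nonsingular $J$ gives a cofactor representation when $\theta=\sigma(J^*)^{-1}dV$ is closed, where $\sigma=\det J$. The Nijenhuis torsion of $J$ vanishes and $J^*d\sigma=\sigma\,d\tr J$, so
$d\theta(J\cdot,J\cdot)=\sigma\,(d\tr J\wedge dV-d(J^*dV))$. Hence, as in \cite{CS}, $\CC$ is the space of $J$-tensors satisfying the linear equation
\begin{equation}\label{lin}
d(J^*dV)=d\tr J\wedge dV .
\end{equation}
Its nonsingular elements parametrize the potential systems of the class.

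\section{Multi-cofactor systems of constant curvature}

Let $\E=\R^{n+1}$ carry a positive definite ($\varepsilon=1$) or Lorentzian ($\varepsilon=-1$) scalar product, and let $Q$ be open in the quadric $(x,x)=\varepsilon$. Put $\rho=\frac12(x,x)$. We identify vectors with covectors, and write $a\odot b=a\otimes b+b\otimes a$ and $a\wedge b=a\otimes b-b\otimes a$. The $J$-tensors of $Q$ are
\begin{equation}\label{comp}
JX=AX-\varepsilon(AX,x)x,
\end{equation}
where $A$ is a constant self-adjoint operator on $\E$ \cite{RM}.

Extend $V$ to a homogeneous function $U$ of degree $-2$, with Hessian $U''$. Constant potentials correspond to multiples of $1/\rho$. Since $\tr J=\tr A-\varepsilon(Ax,x)$, the $1$-form $A\nabla U$ restricts on $Q$ to $J^*dV+V\,d\tr J$. So (\ref{lin}) says that $A\nabla U$ is closed on the level sets of $\rho$:
\begin{equation}\label{amb}
x\wedge[A,U'']=0 .
\end{equation}

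Fix a space $N$ of self-adjoint operators with $I\in N$ and $\dim N\geq3$. We call $U$ an \emph{$N$-potential} if (\ref{amb}) holds for all $A\in N$. We call it \emph{split} if $[A,U'']=0$, that is, if $A\nabla U$ is closed, for all $A\in N$. For the bivector $\Omega=x\wedge\nabla U$, of degree $-2$, equations (\ref{amb}) become
\begin{equation}\label{om}
x\wedge\Omega=0,\qquad A\nabla\wedge\Omega=0\quad(A\in N).
\end{equation}
Conversely, every solution of (\ref{om}) of degree $-2$ comes from an $N$-potential, unique up to a multiple of $1/\rho$. Indeed $\Omega=x\wedge f$, and the equation for $A=I$ makes $f$ closed on the level sets of $\rho$.

A \emph{common eigenspace} is a maximal subspace $E\neq0$ of $\E_\C$ on which every $A\in N$ is scalar. Let $N_E$ be the space of elements of $N_\C$ vanishing on $E$. It has dimension at least $2$, and its common kernel is $E$. When the eigenvalues are real we regard $E$ and $N_E$ as real. Otherwise $E\perp\overline E$. As $\E$ contains no totally isotropic plane, $E$ is then a line spanned by a non-null vector.

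A degenerate $E$ is therefore real and has a one-dimensional radical $\R\xi$. Write $E=\R\xi\oplus E'$ and $E^\perp=\R\xi\oplus Y$. Let $\eta$ be the null vector orthogonal to $E'\oplus Y$ with $(\eta,\xi)=1$, and write
\[
x=t\eta+y'+y+z\xi,\qquad y'\in E',\quad y\in Y.
\]
Every $a\in N_E$ has the form $a=a'+b\odot\xi+c\,\xi\otimes\xi$, where $a'$ is a symmetric operator on $Y$ and $b\in Y$. Let $Y_0$ be the common kernel of all the $a'$ and $Y_1$ its orthogonal complement in $Y$. On vectors of $Y$, the subscripts $0$ and $1$ denote components in $Y_0$ and $Y_1$.

\begin{theorem}\label{main}
The $N$-potentials are exactly the linear combinations of $1/\rho$ and the following functions, in which $u$ is an arbitrary homogeneous function of degree $-2$.
\begin{enumerate}
\item[(i)] For each real nondegenerate common eigenspace $E$, a function $u(x_E)$ of the orthogonal projection to $E$.
\item[(ii)] For each non-real common eigenspace $\C\xi$, the functions $\operatorname{Re}\,[c\,(\xi,x)^{-2}]$ with $c\in\C$.
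\item[(iii)] For a degenerate common eigenspace $E$, the functions
\[
u(t,y')+\frac{\kappa z+v\cdot y}{t^3}-\frac{3\kappa|y_0|^2}{2t^4},
\]
where $\kappa\in\R$ and $v\in Y$ satisfy $a'v+\kappa b_1=0$ for all $a\in N_E$.
\item[(iv)] If $N\subset\R I+e\odot\E$ with $(e,e)\neq0$, the Kepler term
\[
U_K=\frac{(e,x)}{\rho\,r},\qquad r=|D|^{1/2},\quad D=(e,e)(x,x)-(e,x)^2 .
\]
\item[(v)] If $N=\operatorname{span}(I,e\odot e,e\odot w)$ with $(e,e)\ne0$ and $(e,w)=0$, the ring-shaped term
\[
U_R=\frac{(w,x)}{r\,[(w,w)D-(e,e)(w,x)^2]} .
\]
\end{enumerate}
The terms (i)--(iii) are split.
\end{theorem}

On the sphere, (ii) and (iii) do not occur. We say that $N$ is of \emph{Kepler type} if $N\subset\R I+e\odot\E$ for some real $e\neq0$, null or not. The proof of the theorem needs a lemma and five propositions. Put $h_A(\zeta)=\frac12(A\zeta,\zeta)$ for $\zeta\in\E_\C$.

\begin{lemma}\label{ind}
If $I,A,B$ are linearly independent, then so are $x,Ax,Bx$ for generic $x$.
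\end{lemma}

\begin{proof}
Otherwise $P(h_I,h_A,h_B)=0$ for an irreducible homogeneous polynomial $P$. The polynomial $P(0,\cdot,\cdot)$ is nonzero and is a product of linear forms. Since $h_I$ is irreducible, it divides a nontrivial combination of $h_A$ and $h_B$, a contradiction.
\end{proof}

\begin{proposition}\label{rig}
Suppose that $N$ is commutative, or that $N=\operatorname{span}(I,A,B)$ with $A^2=B^2=I$ and $AB=-BA$. Then every $N$-potential is split up to a multiple of $1/\rho$.
\end{proposition}

\begin{proof}
By (\ref{amb}), $[A,U'']=x\wedge u_A$ for some vector field $u_A$. If $A$ and $B$ commute, the Jacobi identity gives
\[
Bx\odot u_A-Ax\odot u_B+x\odot(Au_B-Bu_A)=0 .
\]
If $p_i$ are independent and $\sum p_i\odot r_i=0$, then $r_i=\sum s_{ij}p_j$ with $s$ skew. By Lemma \ref{ind}, $u_A\equiv cAx$ and $u_B\equiv cBx$ modulo $x$, with the same function $c$.

In the second case $[A,U'']$ anticommutes with $A$, so $Ax\wedge u_A+x\wedge Au_A=0$. Hence $u_A\equiv cAx$, and likewise $u_B\equiv\tilde cBx$. The identity $\{B,[A,U'']\}+\{A,[B,U'']\}=0$ for anticommutators, wedged with $x$, gives $c=\tilde c$.

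In both cases $[A,U'']=c\,x\wedge Ax$ for all $A\in N$. The left side is a closed $2$-form, so $dc\wedge x\wedge Ax=0$ for all $A$. Lemma \ref{ind} gives $dc\wedge d\rho=0$, and homogeneity gives $c=c_0\rho^{-3}$. Since $[A,(1/\rho)'']=-2\rho^{-3}x\wedge Ax$, the function $U+c_0/(2\rho)$ is split.
\end{proof}

\begin{proposition}\label{kep}
Let $N=\R I+e\odot W$ be of Kepler type. If $(e,e)=0$, every $N$-potential is split up to a multiple of $1/\rho$. If $(e,e)\neq0$, the $N$-potentials are the combinations of $1/\rho$, of $U_K$, of $U_R$ in case (v), and of the functions of degree $-2$ that are constant along $W+\R e$. In both cases every $N$-potential satisfies (\ref{amb}) for $A=e\odot e$.
\end{proposition}

\begin{proof}
Put $t=(e,x)$, $\tau=(w,x)$ and $\delta=(e,e)$. For $A=e\odot w$, equation (\ref{amb}) reads
\begin{equation}\label{K}
d\rho\wedge(d\,\partial_wU\wedge dt+d\,\partial_eU\wedge d\tau)=0 .
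\end{equation}
For $w=e$ it says that $\partial_eU=\Phi(t,\rho)$. This also holds if $e\notin W$. In that case choose independent $w_1,w_2\in W$ and wedge (\ref{K}) with $dt$. Then $d\,\partial_eU$ lies in the span of $x,e,w_i$ for $i=1$ and for $i=2$. As $x,e,w_1,w_2$ are generically independent, it lies in the span of $x$ and $e$. So we may add $e$ to $W$.

For $w\in W\setminus\R e$, equation (\ref{K}) now gives $\partial_wU=\tau\Phi_t+\Psi_w(t,\rho)$. The functions $t,\rho,\tau$ are independent, so equality of mixed derivatives yields
\[
\delta\Phi_{tt}+t\Phi_{t\rho}=\Phi_\rho,\qquad\delta\,\partial_t\Psi_w+t\,\partial_\rho\Psi_w=0 .
\]
Both $\Phi$ and $\Psi_w$ have degree $-3$ in $x$. Therefore $\Psi_w=\beta(w)r^{-3}$ and
\[
(2\delta\rho-t^2)\Phi_{tt}-3t\Phi_t+3\Phi=0 .
\]
Thus $\Phi$ lies in a two-dimensional space, which contains $\partial_e(1/\rho)=-t/\rho^2$.

If $\delta=0$, a second solution is $t^{-3}$. After subtracting a multiple of $1/\rho$, both $\Phi$ and $\Psi_w$ depend only on $t$. The bracket in (\ref{K}) then vanishes, so $U$ is split.

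Let $\delta\neq0$. We have $x\wedge\nabla U_K=\pm2\delta\,x\wedge e/r^3$. Since $\partial_er=0$, this solves (\ref{om}) for every $e\odot w$. Also $\partial_eU_K=(\delta\rho-t^2)/(\rho^2r)$ is not a multiple of $t/\rho^2$. After subtracting multiples of $1/\rho$ and $U_K$ we therefore have
\[
\partial_eU=0,\qquad\partial_wU=\beta(w)r^{-3}\quad(w\in W\cap e^\perp).
\]
Conversely, these equations imply (\ref{K}). Equality of mixed derivatives gives $\beta(w_1)w_2=\beta(w_2)w_1$, so $\beta=0$ unless $W\cap e^\perp$ is a line. That is case (v), where $\partial_eU_R=0$ and $\partial_wU_R=\pm r^{-3}$. Subtracting a multiple of $U_R$ makes $U$ constant along $W$.
\end{proof}

Let the ring $R$ of complex polynomials in $\zeta$ act by $\zeta=\nabla$ on $\mathcal F=C^\infty(O,\C)$, where $O\subset\E$ is a small convex open set. The ideal $\mathfrak b=\{h\in R:h\Omega=0\}$ is homogeneous because $\Omega$ is. Let $Z$ be the union of $\{0\}$ and the common eigenspaces, so that $Z=\{\zeta:\dim N_\C\zeta\leq1\}$.

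\begin{proposition}\label{supp}
If $N$ is not of Kepler type and $\Omega$ solves (\ref{om}), then the zero set of $\mathfrak b$ is contained in $Z$.
\end{proposition}

\begin{proof}
Read vectors as $1$-forms in $\zeta$. The operator $d=-x\wedge$ then obeys the Leibniz rule with respect to $R$, and (\ref{om}) becomes
\[
d\Omega=0,\qquad dh_A\wedge\Omega=0 .
\]
Let $\mathfrak p$ be a minimal prime over $\mathfrak b$ and $S$ its zero set, an irreducible cone. Suppose that $S\not\subset Z$.

In the localization $\mathcal F_{\mathfrak p}$ there is $k\geq0$ with $\mathfrak p^k\Omega\neq0$ and $\mathfrak p^{k+1}\Omega=0$. Let $\phi$ be a complex linear combination of a fixed set of generators of $\mathfrak p$. The powers $\phi^k$ generate $\mathfrak p^k$, so $\Omega_\phi=\phi^k\Omega$ is nonzero for generic $\phi$. Its components lie in a vector space over the function field $\C(S)$. Applying $d$ to $\phi^{k+1}\Omega=0$ we get
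\[
d\phi\wedge\Omega_\phi=0,\qquad dh_A\wedge\Omega_\phi=0 .
\]
The $1$-forms that divide a nonzero $2$-form span at most a plane. Hence, at a generic $\zeta\in S$, the space $N_\C\zeta$ is a plane and contains the conormal space of $S$. By Lemma \ref{ind}, $S\neq\E_\C$. So $S$ has codimension $1$ or $2$, and the map $\zeta\mapsto(h_A(\zeta))_{A\in N}$ has rank $1$ or $0$ on $S$, respectively.

In codimension $2$, homogeneity shows that all $h_A$ vanish on $S$. In codimension $1$ the image of $S$ spans a line, so a hyperplane of $N_\C$ vanishes on $S$. Two independent quadrics contain $S$, so $S$ is a hyperplane. Then $h_I$ does not vanish on $S$, and all $h_A$ vanish on $S\cap\{h_I=0\}$.

In both cases the linear system cut out by $N$ on the smooth projective quadric $X=\{h_I=0\}$ has a nonzero fixed divisor $\Delta$. This divisor is invariant under conjugation, and the system has positive dimension. If $\Delta$ is a hyperplane section $(e,\zeta)=0$, then $e$ can be taken real and $N$ is of Kepler type. For $n\geq4$ this is the only possibility, since $\operatorname{Pic}X$ is generated by the hyperplane class \cite[Ex.~II.6.5]{Ha}.

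For $n=3$ we have $X=\mathbb P^1\times\mathbb P^1$. In Lorentzian signature conjugation exchanges the rulings, so $\Delta$ has bidegree $(1,1)$ and is again a hyperplane section. In definite signature $X$ has no real points and so contains no real line. Thus neither $\Delta$ nor a residual divisor $\operatorname{div}h_A-\Delta$ is a line. Up to exchanging the rulings, the only remaining bidegree is $(2,0)$, and then $\Delta$ is a pair of conjugate skew lines.

These lines define an orthogonal complex structure on $\E$, for which $N$ consists of Hermitian $2\times2$ matrices. So $N$ contains $A,B$ with $A^2=B^2=I$ and $AB=-BA$. By Proposition \ref{rig} we may take $U$ to be annihilated by the components of $A\zeta\wedge\zeta$ and $B\zeta\wedge\zeta$. Their only common zero is $0$, so $U$ is a polynomial. Having negative degree, it vanishes. Then $\mathfrak b=R$, a contradiction.
\end{proof}

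For a common eigenspace $E$, let $\mathcal F_E$ be the space of functions annihilated by a power of the ideal of $E$. These are the polynomials along $E^\perp$. For non-real $E=\C\xi$ we use complex linear coordinates, and the coefficients are holomorphic in $(\xi,x)$. The space $\mathcal F_E$ is preserved by derivatives, by multiplication by coordinates, and by division by $(\xi,x)$ for $0\ne\xi\in E$.

\begin{proposition}\label{nondeg}
If $E$ is nondegenerate, every solution of (\ref{om}) of degree $-2$ with components in $\mathcal F_E$ is $x\wedge\nabla u(x_E)$, with $u$ of degree $-2$.
\end{proposition}

\begin{proof}
Write $x=p+y\in E\oplus E^\perp$ and fix $0\neq\xi\in E$. Then $\Omega=x\wedge f$, where $f=\iota_\xi\Omega/(\xi,x)$ is polynomial in $y$ and $(\xi,f)=0$. Equations (\ref{om}) read $x\wedge(A\nabla\wedge f)=0$. Contracting with $\xi$ gives $a\nabla\wedge f=0$ for $a\in N_E$.

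Write $f=f'+f''\in E\oplus E^\perp$. Then $a\nabla\wedge f''=0$, and $f'$ does not depend on $y$, because $N_E$ has no common kernel in $E^\perp$. The $E\otimes\Lambda^2E^\perp$ part of the equation for $A=I$ is
\begin{equation}\label{py}
p\wedge\nabla_y\wedge f''+y\wedge\nabla_p\wedge f''=0 .
\end{equation}
Suppose that $f''\neq0$, and let $f''_d$ be its part of top degree $d$ in $y$. By (\ref{py}), $y\wedge f''_d$ is independent of $p$. It is also homogeneous of degree $-3-d$ in $p$, so it vanishes. Since $\dim E^\perp\geq2$, we get $f''_d=\phi y$ with $\phi$ polynomial in $y$. Then $a\nabla_y\phi=\psi_ay$ for all $a\in N_E$.

Pairing with a kernel vector shows that $\psi_a=0$ whenever $a$ is singular on $E^\perp$. The complex space $N_E$ contains such an element $a_1\neq0$. If some $\psi_a\neq0$, then $a$ is invertible on $E^\perp$ and $a_1a^{-1}y=0$ for all $y$, which is impossible. Hence $\nabla_y\phi=0$ and $d=1$. The part of (\ref{py}) linear in $y$ now gives $y\wedge f''_0=0$, so $f''=\phi(p)y$.

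Replacing $f$ by $f-\phi x$, we obtain a field with values in $E$ that depends only on $p$. The equation for $A=I$ gives $y\wedge\nabla_p\wedge f=0$, so $f$ is a gradient.
\end{proof}

\begin{proposition}\label{deg}
If $E$ is degenerate, every real solution of (\ref{om}) of degree $-2$ with components in $\mathcal F_E$ is $x\wedge\nabla U$, with $U$ of the form (iii).
\end{proposition}

\begin{proof}
\emph{Reduction.} Put $f=\iota_\xi\Omega/t$ and let $U$ be a potential of $\Omega$. In the coordinates $(t,y,y',\rho)$, the derivatives of $U$ at fixed $\rho$ are components of $f$, so they are polynomial in $(y,\rho)$. Euler's identity gives $2\partial_\rho(\rho U)=-(x,f)$. Hence $U$ is a polynomial in $(y,\rho)$ plus $C(t,y,y')/\rho$, and $C$ must be constant. We subtract the last term.

For $a\in N_E$, the $1$-form $a\nabla U$ is $P\cdot dy+T\,dt$, where in the original coordinates
\[
P=a'\nabla_yU+bU_z,\qquad T=b\cdot\nabla_yU+cU_z .
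\]
It is closed at fixed $\rho$, so $P$ and $T$ are annihilated by $\nabla_{y'}-t^{-1}y'\partial_z$. This operator commutes with $a\nabla$, and the common kernel of $N_E$ is $E$. So the result of applying it to $U$ is independent of $y$ and $z$. After subtracting a function $u(t,y')$, the potential depends only on $t$, $y$ and $z+|y'|^2/(2t)$. We rename the last variable $z$, which amounts to taking $E'=0$.

Set $t=1$ and write $\nabla$ for $\nabla_y$. The $dt\wedge dy$ part of the closedness condition is the case $s=2$ of
\[
(s+1+y\cdot\nabla+2z\partial_z)P+(\nabla-y\partial_z)T=0. \tag{$M_s$}
\]
If $U$ solves $(M_s)$, then $U_z$ solves $(M_{s+2})$. For $U=\phi(y)+z\psi(y)+kz^2/2$ with constant $k$, equation $(M_s)$ at $z=0$ is
\begin{equation}\label{B}
(s+1+y\cdot\nabla)(a'\nabla\phi+b\psi)+\nabla(b\cdot\nabla\phi+c\psi)=(b\cdot\nabla\psi+ck)\,y .
\end{equation}
Below, $s\geq2$, and $\phi_j,\psi_j$ denote homogeneous parts of degree $j$. The vectors $b_0$ span $Y_0$, again because the common kernel of $N_E$ is $E$.

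\emph{A degree bound.} Suppose that $(s+1+y\cdot\nabla)a'\nabla\phi+\nabla(b\cdot\nabla\phi)$ has degree at most $m\geq0$ for all $a$. Then
\begin{equation}\label{bound}
\deg\phi\leq m+2,\qquad\nabla\phi_{m+2}\in Y_0 .
\end{equation}
Indeed, let $d=\deg\phi\geq m+2$. The terms of degree $d-1$ give $a'\nabla\phi_d=0$, so $\nabla\phi_d\in Y_0$. If $d\geq m+3$, the terms of degree $d-2$ give
$(s+d-1)a'\nabla\phi_{d-1}+\nabla(b\cdot\nabla\phi_d)=0$. The two summands lie in $Y_1$ and $Y_0$. Hence $b\cdot\nabla\phi_d=0$ for all $a$, so $\phi_d=0$, a contradiction.

\emph{Solutions with $U_z=\kappa$ constant.} Here (\ref{bound}) applies with $m=0$. The constant term of (\ref{B}) is $(s+1)(a'\nabla\phi_1+\kappa b)+\nabla(b\cdot\nabla\phi_2)=0$. Its two components give
\begin{equation}\label{C}
U=\kappa\Bigl(z-\frac{s+1}2|y_0|^2\Bigr)+v\cdot y+\text{const},\qquad a'v+\kappa b_1=0 .
\end{equation}
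For $s=2$ this is (iii). It remains to prove that $U_z$ is constant.

\emph{Commutative $N$.} By Proposition \ref{rig}, $U+C/\rho$ is split for some constant $C$. Since $U$ is polynomial in $z$ and $\rho^{-3}x\wedge ax$ is not, $C=0$. Then $aU''\xi=U''a\xi=0$ for all $a\in N_E$, so $U_z$ is independent of $y$ and $z$.

\emph{Noncommutative $N$.} Now $Y_1\neq0$. We claim that there are no operator $K$ on $Y_1$, vector $v_*\in Y$ and nonzero linear form $\ell$ on $N_E$ such that
\begin{equation}\label{star}
a'K=\ell(a)I_{Y_1},\qquad b_1=-a'v_*\qquad\text{for all }a\in N_E .
\end{equation}
Otherwise $K$ is invertible, and every element of $\ker\ell$ has $a'=0$ and $b\in Y_0$. Such an element commutes with all of $N_E$, so $N$ would be commutative.

Suppose that a solution of $(M_s)$ has degree one in $z$. By (\ref{C}) applied to $U_z$, we have $\psi=\kappa+p\cdot y$ with $p\in Y_0$. Use (\ref{bound}) with $m=1$ and project the linear part of (\ref{B}) to $Y_1$:
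\[
(s+2)\bigl(a'\nabla\phi_2+(p\cdot y)b_1\bigr)=(b\cdot p)\,y_1 .
\]
If $p\neq0$, taking $y\in Y_1$ and then $y=p$ gives (\ref{star}) with $\ell(a)=b\cdot p$. So $p=0$ and $U_z$ is constant.

Suppose that a solution has degree at least two in $z$. After differentiating and rescaling, we may assume that the degree is two and $k=1$. The previous paragraph and (\ref{C}), applied to $U_z$, give
\[
\psi=-\frac{s+3}2|y_0|^2+v\cdot y+\text{const},\qquad b_1=-a'v .
\]
If $Y_0\neq0$, use (\ref{bound}) with $m=2$ and project the quadratic part of (\ref{B}) to $Y_1$:
\[
a'\nabla\phi_3+\psi_2b_1=-(b\cdot y_0)\,y_1 .
\]
For fixed $y_0\neq0$, the terms linear in $y_1$ give (\ref{star}) with $\ell(a)=-b\cdot y_0$. If $Y_0=0$, then (\ref{bound}) gives $\deg\phi\leq2$, and the linear part of (\ref{B}) is
\[
(s+2)\,a'\bigl(\nabla\phi_2-(v\cdot y)v\bigr)=(b\cdot v+c)\,y .
\]
The form $\ell(a)=b\cdot v+c$ is nonzero, since otherwise $v+\eta$ would lie in the common kernel of $N_E$. So (\ref{star}) holds again. Both cases are impossible.
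\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a term (i), $A\nabla u$ is a constant multiple of $\nabla u$. The same holds for $(\xi,x)^{-2}$ and for $u(t,y')$. For the remaining part of (iii),
\[
P=\kappa b_0t^{-3},\qquad T=(b\cdot v+c\kappa)t^{-3}-3\kappa(b\cdot y_0)t^{-4},
\]
and $P\cdot dy+T\,dt$ is closed. So (i)--(iii) are split. The terms (iv) and (v) are $N$-potentials by Proposition \ref{kep}.

Conversely, let $U$ be an $N$-potential. If $N$ is not of Kepler type, the zero set of $\mathfrak b$ lies in $Z$ by Proposition \ref{supp}. If it is, Proposition \ref{kep} lets us assume that $U$ is split. Then $U$ is annihilated by the ideal generated by the components of all $A\zeta\wedge\zeta$, whose zero set is $Z$. The square of this ideal annihilates $\Omega$, so the same conclusion holds.

If $Z=\{0\}$, then $\Omega$ is a polynomial and vanishes. Otherwise, by primary decomposition, $\mathfrak b$ contains an intersection of powers of the ideals of the common eigenspaces. Since $O$ is convex, $\mathcal F$ is an injective $R$-module (the theorem of Ehrenpreis, Malgrange and Palamodov \cite{Pa}). The kernel of an intersection of ideals is therefore the sum of their kernels, and
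\[
\Omega=\sum_E\Omega_E,\qquad\Omega_E\in\Lambda^2\E\otimes\mathcal F_E .
\]
Distinct common eigenspaces meet only in $0$, so such a decomposition is unique up to polynomials. The operator $x\cdot\nabla+2$ preserves each $\mathcal F_E$ and is invertible on polynomials. Hence there is exactly one decomposition in which every $\Omega_E$ has degree $-2$, and conjugation respects it.

By the same uniqueness, $x\wedge\Omega_E$ and $A\nabla\wedge\Omega_E$ are polynomials. They have negative degree, so they vanish. Propositions \ref{nondeg} and \ref{deg} now give the terms (i)--(iii).
\end{proof}

\section{Multi-cofactor systems on arbitrary Riemannian spaces}

Equation (\ref{lin}) involves the $(1,1)$-tensor $J$ but not the metric. This allows us to remove the curvature assumption. We use two known results.

The first is due to Kiosak and Matveev (\cite{KM}; see \cite[Theorem 7]{FM}). If $n\geq3$ and $g$ has three independent $J$-tensors, there is a constant $\varkappa$ such that every $J$-tensor satisfies
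\begin{equation}\label{ext}
\nabla_j\alpha_i=\nu g_{ij}-\varkappa J_{ij},\qquad d\nu=-2\varkappa\alpha
\end{equation}
for some function $\nu$. If $\varkappa\neq0$, rescale $g$ so that $\varkappa=\varepsilon=\pm1$. The $J$-tensors then correspond, by (\ref{comp}) with $x=r\partial_r$, to the parallel self-adjoint operators $A$ on the cone $\hat g=\varepsilon\,dr^2+r^2g$ \cite[Section 2]{FM}.

The second is \cite[Theorem 5]{FM}. A Riemannian or Lorentzian cone is locally the product of a flat factor and indecomposable non-flat factors. Every parallel self-adjoint operator is a linear combination of the projections to the non-flat factors and of symmetric products of parallel vector fields.

\begin{theorem}\label{general}
Let $g$ be Riemannian, and let $N$ be a space of its $J$-tensors with $I\in N$ and $\dim N\geq3$.
\begin{enumerate}
\item[(a)] If all elements of $N$ are parallel and $N\subset\CC$, then $g$ is a product of three metrics and $V=V_1+V_2+V_3$ is a sum of functions on the factors. Conversely, every such system is multi-cofactor.
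\item[(b)] Suppose that some $J\in N$ is not parallel. After a transformation (\ref{rec}) with positive definite $J_1\in\operatorname{span}(I,J)$, there is a Riemannian metric $g^\circ$ of curvature $\pm1$ for which all elements of $N$ are $J$-tensors. The potentials with $N\subset\CC$ are then exactly those given by Theorem \ref{main} for $g^\circ$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Equation (\ref{lin}) says that the Hessian of $V$ commutes with $N$. By de Rham's theorem, the common eigendistributions of $N$ and their orthogonal complement $E_0$ define a product, in which $E_0$ is flat. The Hessian preserves these distributions, so $V$ is a sum of functions on the factors. If $E_0=0$, there are at least $\dim N\geq3$ factors.

Otherwise $\dim E_0\geq2$. The third derivative $T$ of $V$ on $E_0$ satisfies $T(Au,v,w)=T(u,Av,w)$, and hence $T([A,B]u,v,w)=0$. The orthogonal complement of $\ker T$ in $E_0$ is therefore an invariant subspace on which $N$ commutes. It contains no common eigenvector, so it is zero. Thus $V$ is quadratic on $E_0$ and splits there into functions of one variable. Since $n\geq3$, we again have at least three factors. For the converse, the three projections belong to $\CC$.

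(b) We first arrange that $\varkappa\neq0$; compare \cite{FM}. Suppose that $\varkappa=0$. At a generic point $\alpha\neq0$. Adding a large multiple of $I$, we may assume that $J>0$ and $\langle\alpha,J^{-1}\alpha\rangle\neq\nu$ there. Along the geodesic with initial velocity $v\neq0$, in a parallel frame, (\ref{ext}) gives $J(t)=J+t\,v\odot\alpha+\nu t^2v\otimes v$. So $\sigma=\det J(t)$ is given by
\[
\frac{\sigma(t)}{\sigma(0)}=\bigl(1+t\langle v,J^{-1}\alpha\rangle\bigr)^2-t^2\langle v,J^{-1}v\rangle\bigl(\langle\alpha,J^{-1}\alpha\rangle-\nu\bigr).
\]
This polynomial $\sigma$ has degree at most two and discriminant $\Delta\neq0$. In the parameter $dt_1=dt/\sigma$, the function $u=1/\sigma$ satisfies $d^2u/dt_1^2=\Delta u+\text{const}$. But $u$ is the determinant of the $J$-tensor $J^{-1}$ of the metric $\sigma JG$. If that metric also had $\varkappa=0$, then $u$ would be polynomial in $t_1$. It would then be constant, contradicting $\Delta\neq0$.

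So let $\varkappa=\varepsilon$. On each non-flat factor $\hat g_i$ of the cone, the component $x_i$ of $x$ satisfies $\nabla x_i=I$. If the factor has no parallel vector field, then near a generic point
\[
\hat g_i=\pm dr_i^2+r_i^2h_i,\qquad x_i=r_i\partial_{r_i} .
\]
Replace $h_i$ by a constant curvature metric of the same signature that makes $\hat g_i$ flat.

If the factor has a parallel vector field $\xi$, then $\xi$ is null and unique up to scale. Put $u=\hat g(\xi,x_i)$ and $z=\hat g(x_i,x_i)/(2u)$. The gradients of $u$ and $z$ are null and have scalar product $1$. Since $\xi$ is a Killing field and $x_i$ is a homothety,
\[
\hat g_i=2\,du\,dz+u^2h_i,\qquad\xi=\partial_z,\qquad x_i=u\partial_u+z\partial_z,
\]
with $h_i$ independent of $u$ and $z$. Replace $h_i$ by a Euclidean metric, which again makes $\hat g_i$ flat.

The resulting metric on the cone is flat and has the same signature, and $x$ is its position vector field. The $1$-form dual to $x$ is unchanged. The projections to the factors, the parallel vector fields and their dual $1$-forms are unchanged and remain parallel. Hence every $A$ remains parallel and self-adjoint, and (\ref{comp}) gives the same tensor $J$. The induced metric $g^\circ$ on $Q$ has curvature $\varepsilon$, and (\ref{lin}) is the same equation for $g$ and $g^\circ$.
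\end{proof}

\section{Flat multi-cofactor systems}

In Euclidean space the classification takes a particularly simple form. Below, $W$, $W_1$ and $W_2$ are arbitrary homogeneous functions of degree $-2$, and $\omega,k,b$ are constants. The decompositions of $q$ are orthogonal and nontrivial, and $q=(y,z)\in\R^{n-1}\times\R$.

\begin{theorem}\label{flat}
The system $\ddot q=-\nabla V$ in $\R^n$, $n\geq3$, is multi-cofactor if and only if, up to a Euclidean motion and an additive constant, $V$ has one of the forms
\begin{align*}
&V_1(q_1)+V_2(q_2)+V_3(q_3),&&\text{(E1)}\\
&\omega|q|^2+W_1(q_1)+W_2(q_2),&&\text{(E2)}\\
&\omega(|y|^2+4z^2)+kz+W(y),&&\text{(E3)}\\
&\frac k{|q|}+\frac{bz}{|q|\,|y|^2}+W(y).&&\text{(E4)}
\end{align*}
\end{theorem}

\begin{proof}
The $J$-tensors are $J=m\,q\otimes q+\beta\odot q+\gamma$ with constant $m,\beta,\gamma$ \cite{Be}. Equation (\ref{lin}) becomes
\begin{equation}\label{BD}
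(J\nabla+3(\beta+mq))\wedge F=0,\qquad F=-\nabla V.
\end{equation}
If all elements of $\CC$ are constant, Theorem \ref{general}(a) gives (E1).

Otherwise let $\E=\R\times\R^n$, with $x=(1,q)$ on $Q$. Extend $f=(0,F)$ with degree $-3$, and associate with $J$ the contravariant tensor
\[
A=\begin{pmatrix}m&-\beta^T\\-\beta&\gamma\end{pmatrix}.
\]
On $Q$, the operator $A\partial$ acts on functions of degree $-3$ as
\[
\bigl(-m(3+q\cdot\nabla)-\beta\cdot\nabla,\ \ \beta(3+q\cdot\nabla)+\gamma\nabla\bigr).
\]
Reducing modulo $x$ shows that (\ref{BD}) is equivalent to $A\partial\wedge(x\wedge f)=0$. Let $A_G$ correspond to $J=I$. If $(m,\beta)\neq0$ and $\lambda$ is large, then $A_0=A+\lambda A_G$ is nondegenerate, and is definite or Lorentzian. With the scalar product $A_0^{-1}$, our equations become (\ref{om}) for $N=\CC$.

Suppose that $N$ is of Kepler type with non-null $e$. As $A_G$ has rank $n\geq3$, it is a nonzero multiple of $A_0$ modulo $e\odot\E$. So it is nondegenerate on the annihilator of $e$, and the first component of $e$ is nonzero. Translate so that $e=(1,0)$. By Proposition \ref{kep}, $e\odot e\in N$, so we may take instead $A_0=A_G+e\otimes e$. The same proposition then gives (E4).

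In all other cases Theorem \ref{main} shows that, modulo $x$, the field $f$ equals a field $(\varphi,\tilde F)$ with $A\partial\wedge(\varphi,\tilde F)=0$ for all $A\in N$. Here $F=\tilde F-\varphi q$. Taking $A=A_G$ shows that $\varphi$ is constant and $\tilde F$ is a gradient. The remaining equations are
\begin{equation}\label{fl}
\bigl(m(3+q\cdot\nabla)+\beta\cdot\nabla\bigr)\tilde F=-3\varphi\beta,\qquad
\bigl(\beta(3+q\cdot\nabla)+\gamma\nabla\bigr)\wedge\tilde F=0 .
\end{equation}

If some element has $m\neq0$, translate so that its $\beta$ vanishes. Then $\tilde F=-\nabla W$ with $W$ of degree $-2$. There is a further element with $m=0$ that is not a multiple of $I$. If its $\beta$ is nonzero, (\ref{fl}) and homogeneity give $\varphi=0$ and $\partial_\beta W=0$. If its $\beta$ is zero, $W$ splits along the eigenspaces of $\gamma$. Both cases give (E2).

If all elements have $m=0$, take one with $\beta=e_n$ and translate so that $\gamma e_n=0$. The first equation in (\ref{fl}) gives $\tilde F=-(k+3\varphi z)e_n-\nabla W(y)$. The second gives $(3+y\cdot\nabla)\nabla W=0$. This is (E3).

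Conversely, (\ref{fl}) and Proposition \ref{kep} show that $\CC$ contains the following tensors. For (E1) it contains the three projections. For (E2) it contains the two projections and $q\otimes q$. For (E3) it contains $I$, $e_n\otimes e_n$ and $e_n\odot q$. For (E4) it contains $I$, $q\otimes q$ and $e_n\odot q$.
\end{proof}

\section{Separation curves for multi-cofactor systems}

Suppose that $J\in\CC$ has $n$ functionally independent eigenvalues. These are then separation coordinates of a Benenti system. If $\dim\CC=2$, every potential system in the class has the $J$-tensor $(aJ+bI)(cJ+dI)^{-1}$ for suitable constants. All these systems share one Benenti web, and their separation coordinates differ by fractional linear maps. The map $\lambda\mapsto1/\lambda$ between the two separation curves of \cite{MB} is one of these maps. We can now say when the class contains anything more.

\begin{corollary}\label{web}
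Let $g$ be Riemannian and let $J\in\CC$ have $n\geq3$ functionally independent eigenvalues. Then $\dim\CC=2$, unless $g$ has constant curvature and $V$ belongs, up to a constant, to an $(n+1)$-dimensional space determined by $g$ and $J$. In the exceptional case $\dim\CC\geq n+1$. On the sphere the exceptional potentials are $\sum_{i=0}^nc_i/x_i^2$, written in an eigenbasis of $A$.
\end{corollary}

\begin{proof}
Let $\dim\CC\geq3$ and apply Theorem \ref{general}(b) within the pencil of $J$. The operator $A$ has only one-dimensional eigenspaces, since a larger one would meet $x^\perp$ and give $J$ a constant eigenvalue.

A non-flat factor of the cone has dimension at least three. By the description of parallel operators, it would contain two independent eigenvectors of $A$ with the same eigenvalue. So the cone is flat, and $g$ has constant curvature by Beltrami's theorem. Moreover $\CC$ is not of Kepler type, because $\dim\ker(e\odot w)\geq n-1\geq2$.

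By Theorem \ref{main}, $[A,U'']=0$ after subtracting a multiple of $1/\rho$. Conversely, this equation makes $U$ split for the $(n+1)$-dimensional space $N=\R[A]$. For this $N$, Theorem \ref{main} gives one parameter for each simple real eigenvalue and two for a conjugate pair. A Jordan block, which has size two or three, gives as many parameters as its size. The total is $n+1$.
\end{proof}

\section{Examples: a non-potential system and an indefinite system}

Take (E4) with $n=3$ and $b\neq0$, and write it as $V=k/|q|+\tilde W(q)$, with $\tilde W$ of degree $-2$. Then
\[
\CC=\operatorname{span}(I,\ q\otimes q,\ e_3\odot q).
\]
Indeed, a larger $\CC$ could be of Kepler type only with the same vector $e$. By Theorem \ref{main}, $U$ would then be a combination of $1/\rho$, $U_K$ and a split function, whether or not $\CC$ is of that type. The split function is constant along $e$ and $e_3$, so this is impossible for $b\neq0$.

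Apply (\ref{rec}) with $J_1=I+e_1\odot q+q\otimes q$, for which $\sigma_1=(1+q_1)^2$. The new metric is Euclidean in the coordinates $y=q/(1+q_1)$, and the system becomes
\[
\frac{d^2y}{dt_1^2}=\frac{ky}{|y|^3}-\nabla\tilde W(y)+\frac{\partial\tilde W}{\partial y_1}(y)\,y .
\]
Its space $\CC$ is spanned by $I-e_1\odot y$, $y\otimes y$ and $e_3\odot y$. This space contains no nonzero constant tensor. So we have a flat multi-cofactor system whose force is not a gradient for any constant metric.

Finally, we show that the assumption on the signature cannot be dropped. Let $\E=\R^4$, and let $N$ be the space of quadratic forms on $\E^*$ that vanish on the twisted cubic $\zeta(s)=(1,s,s^2,s^3)$. It is spanned by
\[
\zeta_0\zeta_2-\zeta_1^2,\qquad\zeta_1\zeta_3-\zeta_2^2,\qquad\zeta_0\zeta_3-\zeta_1\zeta_2 .
\]
The last form defines a scalar product of signature $(2,2)$. The curve lies in no pair of planes, so $N$ is not of Kepler type. No projection of the curve from a point lies on two conics, so $N$ has no common eigenvector. The list of Theorem \ref{main} would therefore contain only constant potentials.

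However, let $s_1(x)$ be a simple real root of $p(s)=\langle\zeta(s),x\rangle$. Let $\Omega$ be the bivector dual, with respect to a constant volume form, to
\[
\operatorname*{Res}_{s=s_1}\frac{\zeta\wedge\zeta'}{p^2}\,ds=\frac{\zeta\wedge(p'\zeta''-p''\zeta')}{(p')^3}\bigg|_{s=s_1}\neq0 .
\]
It has degree $-2$. Contracting the integrand with $x$ gives $(\zeta/p)'$, which has no residue. Applying $A\partial$ and contracting gives a multiple of $A(\zeta,\zeta)\zeta'-A(\zeta,\zeta')\zeta=0$. Hence $\Omega$ solves (\ref{om}). It defines a nonconstant multi-cofactor potential on a three-dimensional Lorentzian space of constant curvature.

\begin{thebibliography}{99}
\bibitem{Al} A. Albouy, Projective dynamics and classical gravitation, arXiv:math-ph/0501026; On the force fields which are homogeneous of degree $-3$, arXiv:1412.4150.
\bibitem{Be} S. Benenti, Special symmetric two-tensors, equivalent dynamical systems, cofactor and bi-cofactor systems, Acta Appl. Math. 87 (2005), 33--91.
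\bibitem{BKM} A. V. Bolsinov, A. Yu. Konyaev, V. S. Matveev, Orthogonal separation of variables for spaces of constant curvature, Forum Math. 37 (2025); arXiv:2212.01605.
\bibitem{CS} M. Crampin, W. Sarlet, A class of nonconservative Lagrangian systems on Riemannian manifolds, J. Math. Phys. 42 (2001), 4313--4326.
\bibitem{Ev} N. W. Evans, Superintegrability in classical mechanics, Phys. Rev. A 41 (1990), 5666--5676.
\bibitem{FM} A. Fedorova, V. S. Matveev, Degree of mobility for metrics of Lorentzian signature and parallel $(0,2)$-tensor fields on cone manifolds, Proc. London Math. Soc. 108 (2014), 1277--1312; numbering as in arXiv:1212.5807.
\bibitem{Ha} R. Hartshorne, Algebraic Geometry, Springer, 1977.
\bibitem{KKPM} E. G. Kalnins, J. M. Kress, G. S. Pogosyan, W. Miller, Completeness of superintegrability in two-dimensional constant-curvature spaces, J. Phys. A 34 (2001), 4705--4720.
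\bibitem{KM} V. Kiosak, V. S. Matveev, Proof of the projective Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of mobility greater than two, Comm. Math. Phys. 297 (2010), 401--426.
\bibitem{KSV} J. Kress, K. Sch\"obel, A. Vollmer, An algebraic geometric foundation for a classification of superintegrable systems in arbitrary dimension, arXiv:1911.11925.
\bibitem{Lu} H. Lundmark, Higher-dimensional integrable Newton systems with quadratic integrals of motion, Stud. Appl. Math. 110 (2003), 257--296.
\bibitem{MSVW} A. A. Makarov, J. A. Smorodinsky, Kh. Valiev, P. Winternitz, A systematic search for nonrelativistic systems with dynamical symmetries, Nuovo Cimento A 52 (1967), 1061--1084.
\bibitem{MB} K. Marciniak, M. B\l aszak, Non-Hamiltonian systems separable by Hamilton--Jacobi method, arXiv:0707.1113.
\bibitem{Pa} V. P. Palamodov, Linear Differential Operators with Constant Coefficients, Springer, 1970.
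\bibitem{RM} K. Rajaratnam, R. G. McLenaghan, Concircular tensors in spaces of constant curvature: with applications to orthogonal separation of the Hamilton--Jacobi equation, arXiv:1404.2847.
\bibitem{RML} S. Rauch-Wojciechowski, K. Marciniak, H. Lundmark, Quasi-Lagrangian systems of Newton equations, J. Math. Phys. 40 (1999), 6366--6398.
\end{thebibliography}

\end{document}
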